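\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmn}{\mathbb{R}^{m\times n}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\D}{D^s_\delta}
\newcommand{\Hs}{H^{s,p,\delta}}
\newcommand{\Oin}{\Omega_{-\delta}}
\newcommand{\Oout}{\Omega_{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}

\title[Quasiconvexity and finite-horizon fractional gradients]
{A short proof of the quasiconvexity criterion for finite-horizon fractional gradients}
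\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cueto, Kreisbeck and Sch\"onberger proved that an integral functional of a
truncated Riesz fractional gradient is weakly lower semicontinuous exactly when
its integrand is quasiconvex away from a boundary collar. We give a short proof
of this theorem in its full generality. It rests on the action of the fractional
gradient on plane waves, which yields both the compact embedding needed for
sufficiency and explicit test sequences for necessity. Beyond textbook analysis,
the only result we quote is the classical lower semicontinuity theorem of Acerbi
and Fusco. The operator translating nonlocal into classical gradients need not be
invertible, and the cut-off need not be smooth or monotone.
\end{abstract}

\maketitle

\section{Introduction}

Variational models with nonlocal gradients admit less regular functions than
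their classical counterparts, which makes them attractive in continuum mechanics.
The basic example is the Riesz fractional gradient $D^s$ studied by Shieh \&
Spector \cite{ShS15}. In order to work on bounded domains, Bellido, Cueto \&
Mora-Corral \cite{BCM23} truncated its kernel at a horizon $\delta>0$. The
resulting gradient $\D$ leads to functionals
\begin{equation}\label{eq:F}
\Fcal(u)=\int_\Omega f\bigl(x,u(x),\D u(x)\bigr)\,dx,
\end{equation}
where $u$ is prescribed outside the set $\Oin$ of points of $\Omega$ at distance
greater than $\delta$ from the boundary. Cueto, Kreisbeck \& Sch\"onberger
\cite[Theorem~4.1]{CKS23} showed that, under $p$-growth conditions,
\begin{center}
$\Fcal$ is weakly lower semicontinuous if and only if\\
$f(x,z,\cdot)$ is quasiconvex for a.e.~$x\in\Oin$ and all $z$.
\end{center}
This is the finite-horizon analogue of the results of Morrey \cite{Mor52} and
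Acerbi \& Fusco \cite{AcF84} for $\nabla$, and of Kreisbeck \& Sch\"onberger
\cite{KrS22} for $D^s$.

The proof in \cite{CKS23} has three substantial prerequisites. The first is the
compact embedding of \cite{BCM23}, which comes from a nonlocal fundamental
theorem of calculus. The second is the invertibility of $u\mapsto Q*u$, where $Q$
is the kernel with $\D u=\nabla(Q*u)$. This requires the positivity and the
asymptotics of $\widehat Q$, the identification of nonlocal with fractional
Sobolev spaces, and mapping properties of the fractional Laplacian. The third
consists of the Young measure and localization arguments of \cite{KrS22}. A
second proof in \cite{CKS23}, written for $f=f(A)$ and zero complementary values,
deduces the result from its fractional version. Later work extends the first
strategy to general kernels by means of Fourier multiplier theorems
\cite{BMS24,CKS25}.

Here we prove the full statement (Theorem~\ref{th:main}) without these
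prerequisites. The starting point is the well-known formula
\begin{equation}\label{eq:intro}
D^s e^{2\pi i\xi\cdot x}=i\kappa|\xi|^{s-1}\xi\,e^{2\pi i\xi\cdot x},
\qquad \kappa>0,
\end{equation}
which follows from a change of variables. We use it once in each direction.
\smallskip

\textit{(1) Sufficiency.} A telescoping sum turns \eqref{eq:intro} into
$v=\eta*v+V*D^sv$, with $\eta$ a Schwartz function and $V$ arbitrarily small in
$L^1$. This gives compactness. Egorov's theorem then reduces the interior and the
collar together to one application of the local theorem of \cite{AcF84}.
\smallskip

\textit{(2) Necessity.} It is enough to test quasiconvexity with trigonometric
polynomials $\varphi$, and for these, \eqref{eq:intro} solves
$D^s\psi=\nabla\varphi$ by a finite sum. Since the functions $j^{-s}\psi(j\,\cdot)$
are uniformly small, cutting them off and truncating the kernel cause only
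uniformly small errors. Dominated convergence thus suffices to pass to the limit.
\smallskip

Several ingredients are borrowed, and we reprove them in the form needed. The
identity $\D u=\nabla(Q*u)$ is from \cite{BCM23}, and our derivation by spherical
averages follows the viewpoint of Arroyo-Rabasa \cite{Arr22}. The reduction of
sufficiency to the local case is the strategy of \cite{KrS22,CKS23}. The
comparison of $\D$ with $D^s$ and the pointwise convergence in the collar appear
in \cite[Lemmas~2.16 and~3.9]{CKS23}, and the idea of prescribing a function and
its nonlocal gradient at a point is from \cite[Lemma~4.3]{KrS22}. For
\eqref{eq:intro}, see \cite{ShS15,BMS24}. The telescoping sum is a standard
Littlewood--Paley device \cite[Chapter~2]{BCD11}; other proofs of fractional
compactness can be found in \cite{BCG25}. Testing with periodic oscillations and
averaging over them is classical \cite{Mor52,All92,FoM99}. Our contribution is
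the observation that, with plane waves as test functions, these elementary facts
already prove the theorem.

Section~\ref{sec:prelim} contains the definitions and four lemmas, and
Section~\ref{sec:wlsc} the proof of the characterization. In
Section~\ref{sec:translation}, which is not needed for that proof, we recover the
translation theorem of \cite{CKS23} as a by-product. The $\Gamma$-convergence
results of \cite{CKS23} are not treated here.

\section{Preliminaries and technical tools}\label{sec:prelim}

\subsection{Notation}
Throughout, $s\in(0,1)$, $\delta>0$ and $Y=(0,1)^n$. We write $\|\cdot\|_p$ for
the norm of $L^p(\R^n)$ and extend functions by zero when convenient. We set
$e_\xi(x)=e^{2\pi i\xi\cdot x}$ and
$\widehat\varphi(\xi)=\int_{\R^n}\varphi\,e_{-\xi}\,dx$. For two vector fields,
$V*W=\sum_i V_i*W_i$. Lower semicontinuity is meant sequentially, and $C$ denotes
a constant that may change from line to line. A continuous function
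$F:\Rmn\to\R$ is \emph{quasiconvex} if
\[
F(A)\le\int_Y F(A+\nabla\varphi(y))\,dy
\qquad\text{for all $A\in\Rmn$ and $\varphi\in W_0^{1,\infty}(Y;\R^m)$.}
\]

\subsection{Nonlocal calculus and function spaces}
Let $w_\delta=\overline w_\delta(|\cdot|):\R^n\to[0,\infty)$ be a bounded radial
Borel function that equals $1$ near the origin and vanishes outside
$B(0,\delta)$. In \cite{CKS23}, it is also required to be smooth and radially
decreasing. Let $K(h)=c_{n,s}\,h/|h|^{n+s+1}$, where the value of the normalizing
constant $c_{n,s}>0$ plays no role. For bounded Lipschitz functions $\varphi$,
define
\begin{align*}
D^s\varphi(x)&=\int_{\R^n}\bigl(\varphi(x+h)-\varphi(x)\bigr)K(h)\,dh,\\
\D\varphi(x)&=\int_{\R^n}\bigl(\varphi(x+h)-\varphi(x)\bigr)w_\delta(h)K(h)\,dh.
\end{align*}
Both integrals converge absolutely, since $\min\{1,|h|\}|K(h)|$ is integrable.
The kernel $k=(1-w_\delta)K$ is integrable and odd, and therefore
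\begin{equation}\label{eq:comparison}
\D\varphi=D^s\varphi+k*\varphi .
\end{equation}
Vector-valued functions are treated componentwise, and $\Div^s_\delta\psi$ is the
trace of $\D\psi$.

For $\Omega\subset\R^n$ open, put $\Oout=\Omega+B(0,\delta)$ and
$\Oin=\{x\in\Omega:d(x,\partial\Omega)>\delta\}$; we assume that the latter set
is non-empty. For $p\in[1,\infty]$, the space $\Hs(\Omega)$ consists of those
$u\in L^p(\Oout)$ for which there is a field $\D u\in L^p(\Omega;\R^n)$ with
\begin{equation}\label{eq:weak}
\int_\Omega \D u\cdot\psi\,dx=-\int_{\Oout}u\Div^s_\delta\psi\,dx
\qquad\text{for all $\psi\in C_c^\infty(\Omega;\R^n)$.}
\end{equation}
The norm of $u$ is that of the pair $(u,\D u)$ in
$L^p(\Oout)\times L^p(\Omega;\R^n)$, so weak convergence means weak convergence
of this pair. For $\Omega$ bounded, $p<\infty$ and $g\in\Hs(\Omega)$, we let
$\Hs_0(\Omega)$ be the closure of $C_c^\infty(\Oin)$ in $\Hs(\Omega)$, and
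$\Hs_g(\Omega)=g+\Hs_0(\Omega)$.

The first lemma shows in particular that the two definitions of $\D$ agree on
test functions.

\begin{lemma}[Nonlocal gradients are gradients]\label{le:Q}
The kernel $Q(x)=c_{n,s}\int_{|x|}^\infty\overline w_\delta(t)\,t^{-n-s}\,dt$ is
integrable and vanishes outside $B(0,\delta)$, and $\D\varphi=Q*\nabla\varphi$
for all smooth, bounded Lipschitz functions $\varphi$. A function
$u\in L^p(\Oout)$ lies in $\Hs(\Omega)$ if and only if $Q*u\in W^{1,p}(\Omega)$,
and then $\D u=\nabla(Q*u)$ in $\Omega$.
\end{lemma}

\begin{proof}
We have $Q=c_{n,s}\int_0^\delta\overline w_\delta(t)\,t^{-n-s}\,\one_{B(0,t)}\,dt$,
so $\|Q\|_1\le C\int_0^\delta t^{-s}\,dt<\infty$. By the divergence theorem,
\[
\int_{B(0,t)}\nabla\varphi(x+h)\,dh
=\int_{\partial B(0,t)}\bigl(\varphi(x+h)-\varphi(x)\bigr)\frac{h}{|h|}\,
d\mathcal H^{n-1}(h).
\]
Multiplying by $c_{n,s}\overline w_\delta(t)\,t^{-n-s}$ and integrating in $t$
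gives $Q*\nabla\varphi=\D\varphi$. Hence $\Div^s_\delta\psi=Q*\Div\psi$, and by
Fubini's theorem the right-hand side of \eqref{eq:weak} equals
$-\int_\Omega(Q*u)\Div\psi\,dx$.
\end{proof}

\subsection{Plane waves and compactness}

\begin{lemma}[Plane waves]\label{le:waves}
There is a $\kappa>0$ such that $D^se_\xi=\lambda(\xi)e_\xi$ for all
$\xi\in\R^n$, where $\lambda(\xi)=i\kappa|\xi|^{s-1}\xi$ and $\lambda(0)=0$.
Moreover, $\widehat{D^s\varphi}=\lambda\widehat\varphi$ for
$\varphi\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
By the definition of $D^s$ and Fubini's theorem, both identities hold with
\[
\lambda(\xi)=\int_{\R^n}(e_\xi(h)-1)K(h)\,dh
=i\int_{\R^n}\sin(2\pi\xi\cdot h)K(h)\,dh .
\]
The components orthogonal to $\xi$ vanish by symmetry. Rotating and rescaling $h$
gives the stated form of $\lambda$, with
\begin{equation}\label{eq:kappa}
\kappa=\int_{\R^n}\sin(2\pi h_1)K_1(h)\,dh
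=2\int_{\R^{n-1}}K_1(1,y)\int_0^\infty\frac{\sin(2\pi t)}{t^{1+s}}\,dt\,dy .
\end{equation}
Here we substituted $h=(t,ty)$ on $\{h_1>0\}$; if $n=1$, there is no $y$-integral.
As $t^{-1-s}$ is strictly decreasing, the inner integral over each period
$(l,l+1)$ is positive. Thus $\kappa>0$.
\end{proof}

\begin{lemma}[Approximate inversion]\label{le:inversion}
For every $\eps>0$, there are $V\in L^1(\R^n;\R^n)$ with $\|V\|_1\le\eps$ and a
Schwartz function $\eta$ with $\widehat\eta\in C_c^\infty(\R^n)$ such that
\[
\varphi=\eta*\varphi+V*D^s\varphi
\qquad\text{for all $\varphi\in C_c^\infty(\R^n)$.}
\]
\end{lemma}

\begin{proof}
Take an even function $\theta\in C_c^\infty(\R^n)$ with $\theta=1$ near $0$. Then
\[
\widehat\Psi(\xi)=\bigl(\theta(\xi/2)-\theta(\xi)\bigr)
\frac{\xi}{i\kappa|\xi|^{1+s}}
\]
is smooth, compactly supported, odd and purely imaginary, so it defines a real
Schwartz field $\Psi$. Let $V=\sum_{l\ge N}2^{l(n-s)}\Psi(2^l\,\cdot)$, with $N$
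so large that $\|V\|_1\le\|\Psi\|_1\sum_{l\ge N}2^{-ls}\le\eps$. Since $\lambda$
is $s$-homogeneous,
\[
\widehat V(\xi)\cdot\lambda(\xi)
=\sum_{l\ge N}(\widehat\Psi\cdot\lambda)(2^{-l}\xi)
=\sum_{l\ge N}\bigl(\theta(2^{-l-1}\xi)-\theta(2^{-l}\xi)\bigr)
=1-\theta(2^{-N}\xi).
\]
The claim follows with $\widehat\eta=\theta(2^{-N}\,\cdot)$.
\end{proof}

\begin{lemma}[Compactness]\label{le:compact}
Let $\Omega$ be bounded and $p\in(1,\infty)$. If $u_j\weakto u$ in
$\Hs_g(\Omega)$, then $u_j\to u$ in $L^p(\Oout)$ and $\D u_j\to\D u$ a.e.~in
$\Omega\setminus\overline{\Oin}$.
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty(\Oin)$. Then $\D v$ vanishes outside $\Omega$, so
$\|D^sv\|_p\le C\|v\|_{\Hs(\Omega)}$ by \eqref{eq:comparison}.
Lemma~\ref{le:inversion} and the definition of $\D$ give, respectively,
\begin{align}
\|v\|_{L^p(\Oout)}&\le\|\eta*v\|_{L^p(\Oout)}+C\eps\|v\|_{\Hs(\Omega)},
\label{eq:est1}\\
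|\D v(x)|&\le C\,d(x,\Oin)^{-n-s}\|v\|_{L^1(\Oout)}
\qquad\text{for a.e.~$x\in\Omega\setminus\overline{\Oin}$,}\label{eq:est2}
\end{align}
with $C$ independent of $\eps$. By density, both estimates hold for all
$v\in\Hs_0(\Omega)$, and in particular for $v_j=u_j-u$. As $v_j\weakto0$ in
$L^p$, the functions $\eta*v_j$ are uniformly bounded and tend to zero pointwise,
hence in $L^p(\Oout)$. Since $\eps$ is arbitrary, \eqref{eq:est1} yields
$v_j\to0$ in $L^p(\Oout)$. The second claim now follows from \eqref{eq:est2}.
\end{proof}

\section{Weak lower semicontinuity}\label{sec:wlsc}

We use the following special case of the classical theorem for local functionals.

\begin{theorem}[{Acerbi \& Fusco \cite[Theorem~II.4]{AcF84}}]\label{th:AF}
Let $\Omega\subset\R^n$ be open and bounded, $p\in(1,\infty)$ and
$a\in L^1(\Omega)$. Let $F:\Omega\times\Rmn\to\R$ be a Carath\'eodory function
such that, for a.e.~$x$, $F(x,\cdot)$ is quasiconvex and
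$0\le F(x,A)\le a(x)+C|A|^p$ for all $A$. Then
$v\mapsto\int_\Omega F(x,\nabla v)\,dx$ is weakly lower semicontinuous on
$W^{1,p}(\Omega;\R^m)$.
\end{theorem}

The next statement is \cite[Theorem~4.1]{CKS23}, for the larger class of cut-offs
of Section~\ref{sec:prelim}.

\begin{theorem}[Characterization of weak lower semicontinuity]\label{th:main}
Consider $s\in(0,1)$, $p\in(1,\infty)$, a bounded open set $\Omega\subset\R^n$
with $|\partial\Oin|=0$, and $g\in\Hs(\Omega;\R^m)$. Suppose that
$f:\Omega\times\R^m\times\Rmn\to\R$ is Carath\'eodory and that, for some $C>0$
and $q\in[1,p)$,
\[
-C(1+|z|^p+|A|^q)\le f(x,z,A)\le C(1+|z|^p+|A|^p)
\quad\text{for a.e.~$x\in\Omega$ and all $z,A$.}
\]
The functional $\Fcal$ in \eqref{eq:F} is weakly lower semicontinuous on
$\Hs_g(\Omega;\R^m)$ if and only if
\begin{equation}\label{eq:qc}
f(x,z,\cdot)\text{ is quasiconvex for a.e.~$x\in\Oin$ and all $z\in\R^m$.}
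\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: Sufficiency.}
Assume \eqref{eq:qc} and let $u_j\weakto u$ in $\Hs_g(\Omega;\R^m)$. By
Lemma~\ref{le:compact}, $u_j\to u$ in $L^p$. We pass to a subsequence along which
$\Fcal(u_j)$ tends to its lower limit and $u_j\to u$ a.e.

We may assume $f\ge0$. Indeed, the negative parts of $f(\cdot,u_j,\D u_j)$ are
equi-integrable, because $u_j$ converges in $L^p$ and $q<p$. Replacing $f$ by
$\max\{f,-M\}$ therefore changes $\Fcal(u_j)$ by an amount that tends to zero as
$M\to\infty$, uniformly in $j$. This replacement preserves \eqref{eq:qc} and does
not decrease $\Fcal(u)$, and we can then add the constant $M$.

Now define
\[
F(x,A)=\begin{cases}
f(x,u(x),A)&\text{if $x\in\Oin$,}\\
f(x,u(x),\D u(x))&\text{if $x\in\Omega\setminus\Oin$.}
\end{cases}
\]
The differences $r_j=f(\cdot,u_j,\D u_j)-F(\cdot,\D u_j)$ tend to zero in
measure. On $\Omega\setminus\Oin$, they do so a.e., by Lemma~\ref{le:compact} and
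$|\partial\Oin|=0$. On $\Oin$, we have $r_j\one_{\{|\D u_j|\le R\}}\to0$ a.e.~for
each $R$, since $f(x,\cdot,\cdot)$ is uniformly continuous on bounded sets, while
$|\{|\D u_j|>R\}|\le CR^{-p}$ for all $j$.

Along a further subsequence, Egorov's theorem gives measurable sets
$E\subset\Omega$, with $|\Omega\setminus E|$ arbitrarily small, on which
$r_j\to0$ uniformly. By Lemma~\ref{le:Q}, $Q*u_j\weakto Q*u$ in
$W^{1,p}(\Omega;\R^m)$. Using $f\ge0$, and then Theorem~\ref{th:AF} for the
integrand $\one_E(x)F(x,A)$, we obtain
\[
\lim_{j\to\infty}\Fcal(u_j)
\ge\liminf_{j\to\infty}\int_EF(x,\nabla(Q*u_j))\,dx
\ge\int_EF(x,\nabla(Q*u))\,dx=\int_Ef(x,u,\D u)\,dx .
\]
The right-hand side tends to $\Fcal(u)$ as $|\Omega\setminus E|\to0$.
\smallskip

\textit{Step 2: Necessity along a given function.}
Assume that $\Fcal$ is weakly lower semicontinuous. Fix
$u\in\Hs_g(\Omega;\R^m)$ and an $\R^m$-valued trigonometric polynomial
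$\varphi=\sum_\xi\alpha_\xi e_\xi$, the sum being over finitely many
$\xi\in\mathbb Z^n$. We claim that
\begin{equation}\label{eq:jensen}
f(x,u(x),\D u(x))\le\int_Yf\bigl(x,u(x),\D u(x)+\nabla\varphi(y)\bigr)\,dy
\end{equation}
for a.e.~$x\in\Oin$. By Lemma~\ref{le:waves}, the $\R^m$-valued functions
\[
\psi_j=\frac{2\pi}{\kappa\,j^s}\sum_\xi|\xi|^{1-s}\alpha_\xi\,e_{j\xi}
\qquad\text{satisfy}\qquad
D^s\psi_j(x)=(\nabla\varphi)(jx),\quad\|\psi_j\|_\infty\le Cj^{-s}.
\]
Let $\chi\in C_c^\infty(\Oin;[0,1])$ and $u_j=u+\chi\psi_j\in\Hs_g(\Omega;\R^m)$.
By the definition of $\D$,
\[
\D(\chi\psi_j)(x)=\chi(x)\D\psi_j(x)
+\int_{\R^n}\bigl(\chi(x+h)-\chi(x)\bigr)\,\psi_j(x+h)\otimes w_\delta(h)K(h)\,dh .
\]
The last integral is bounded by $C\|\psi_j\|_\infty$, and so is
$\D\psi_j-D^s\psi_j$ by \eqref{eq:comparison}. Hence, uniformly on $\Omega$,
\begin{equation}\label{eq:expansion}
u_j=u+O(j^{-s}),\qquad \D u_j=\D u+\chi\,(\nabla\varphi)(j\,\cdot)+O(j^{-s}).
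\end{equation}
In particular, $u_j\weakto u$ by the Riemann--Lebesgue lemma.

Set $G(x,y)=f(x,u(x),\D u(x)+\chi(x)\nabla\varphi(y))$. By \eqref{eq:expansion}
and the uniform continuity of $f(x,\cdot,\cdot)$ on bounded sets,
$f(x,u_j,\D u_j)-G(x,jx)\to0$ for a.e.~$x$. Both $|f(\cdot,u_j,\D u_j)|$ and
$\sup_y|G(\cdot,y)|$ are dominated by $C(1+|u|^p+|\D u|^p)$, so
\[
\Fcal(u)\le\liminf_{j\to\infty}\Fcal(u_j)
=\liminf_{j\to\infty}\int_\Omega G(x,jx)\,dx
=\int_\Omega\int_YG(x,y)\,dy\,dx .
\]
The last equality is the usual averaging formula. It holds for the Fej\'er means
$G_N$ of $G$ in $y$ by the Riemann--Lebesgue lemma, and it passes to $G$ because
$\int_\Omega\sup_y|G-G_N|\,dx\to0$.

Let $\chi$ tend pointwise to $\one_B$ for an open ball $B\subset\Oin$. In the
limit, the integrals over $\Omega\setminus B$ cancel, and what remains is
\eqref{eq:jensen} integrated over $B$. Lebesgue's differentiation theorem proves
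the claim.
\smallskip

\textit{Step 3: Necessity at all values.}
Apply Step~2 with $u=g+\zeta$, where $\zeta$ runs through a countable $C^1$-dense
subset of $C_c^\infty(\Oin;\R^m)$ and $\varphi$ through a countable $C^1$-dense
set of trigonometric polynomials. For a.e.~$x\in\Oin$, the function
$f(x,\cdot,\cdot)$ is continuous and \eqref{eq:jensen} holds for all these pairs
at once. Fix such an $x$. Since $|\D\zeta(x)|\le\|Q\|_1\|\nabla\zeta\|_\infty$,
both sides of \eqref{eq:jensen} are $C^1$-continuous in $(\zeta,\varphi)$. Thus
\eqref{eq:jensen} holds at $x$ for every $\zeta\in C_c^\infty(\Oin;\R^m)$ and
every smooth $Y$-periodic $\varphi$. Periodic extension, mollification and
dominated convergence extend it to all $\varphi\in W_0^{1,\infty}(Y;\R^m)$.

It remains to check that $(\zeta(x),\D\zeta(x))$ can be any element of
$\R^m\times\Rmn$. Take a radial $\sigma\in C_c^\infty(\R^n;[0,1])$ with
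$\sigma(0)=1$ and $x+\operatorname{supp}\sigma\subset\Oin$, and set
$\zeta(x+h)=\sigma(h)(z+Ah)$. Then $\zeta(x)=z$ and, by radial symmetry,
\[
\D\zeta(x)=\int_{\R^n}\bigl((\sigma(h)-1)z+\sigma(h)Ah\bigr)\otimes
w_\delta(h)K(h)\,dh=\gamma A,
\]
where $\gamma=\frac1n\int_{\R^n}\sigma(h)w_\delta(h)\,h\cdot K(h)\,dh>0$.
Consequently, $(u(x),\D u(x))$ takes all values in $\R^m\times\Rmn$ as $\zeta$
varies, and \eqref{eq:jensen} becomes \eqref{eq:qc}.
\end{proof}

\begin{remark}
a) The hypothesis $|\partial\Oin|=0$ is always satisfied, by a density argument
going back to Erd\H{o}s \cite{Erd45}. Each $x\in\partial\Oin$ lies on the
boundary of a ball $B(y,\delta)$ with $y\in\partial\Omega$, and this ball does
not meet $\partial\Oin$. Hence $\partial\Oin$ has no Lebesgue density points.
\smallskip

b) The theorem covers the sharp cut-off $w_\delta=\one_{B(0,\delta)}$, and also
cut-offs for which the inverse translation operator
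$\varphi\mapsto(\widehat\varphi/\widehat Q)^\vee$ of \cite{CKS23} is not
available. For example, let $n=1$ and
$w_\delta=\one_{(-\delta,\delta)}+\tau\one_{\{\delta/2<|h|<\delta\}}$. Then
$\widehat Q(1/\delta)=\frac{\delta c_{1,s}}{\pi}\int_0^\delta\sin(2\pi t/\delta)
\,w_\delta(t)\,t^{-1-s}\,dt$ is positive for $\tau=0$ and negative for large
$\tau$, so it vanishes for some $\tau>0$.
\end{remark}

\section{Connection between nonlocal and classical Sobolev spaces}
\label{sec:translation}

For monotone cut-offs, Lemma~\ref{le:inversion} also gives the isomorphism of
\cite[Theorem~2.13\,(ii)]{CKS23}; part~(i) of that theorem is contained in
Lemma~\ref{le:Q}. We use a Neumann series, as in the classical proof of Wiener's
lemma.

\begin{proposition}[Inverse of the translation operator]
Let $w_\delta$ be radially non-increasing and $p\in[1,\infty]$. Then
$u\mapsto Q*u$ is an isomorphism from $\Hs(\R^n)$ onto $W^{1,p}(\R^n)$. Its
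inverse has the form $\Pcal v=a*v+b*\nabla v$ with $a\in L^1(\R^n)$ and
$b\in L^1(\R^n;\R^n)$, and it satisfies $\D\Pcal v=\nabla v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:Q}, $\widehat Q$ is smooth, $\widehat Q(0)>0$ and
$\D e_\xi=2\pi i\xi\,\widehat Q(\xi)e_\xi$. For $\xi\ne0$, a rotation and the
substitution used in \eqref{eq:kappa} give
\[
\pi|\xi|\widehat Q(\xi)=\int_{\R^{n-1}}K_1(1,y)\int_0^\infty
\sin(2\pi|\xi|t)\,\frac{w_\delta(t,ty)}{t^{1+s}}\,dt\,dy>0,
\]
because the last factor is non-increasing in $t$ and strictly decreasing near
$0$. Choose $V$ and $\eta$ in Lemma~\ref{le:inversion} with $\|V\|_1\|k\|_1<1$,
and define a Schwartz function $\beta$ by
$\widehat\beta=\widehat\eta/\widehat Q$. In view of \eqref{eq:comparison},
\[
\varphi+(V*k)*\varphi=\eta*\varphi+V*\D\varphi
=Q*(\beta*\varphi+V*\nabla\varphi)
\qquad\text{for $\varphi\in C_c^\infty(\R^n)$.}
\]
Convolve this with the finite measure $\mu=\sum_{l\ge0}(-V*k)^{*l}$, whose term
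$l=0$ is the Dirac mass. With $a=\mu*\beta$ and $b=\mu*V$, the result is
$\varphi=Q*\Pcal\varphi$. For $v\in W^{1,p}(\R^n)$ and $u\in\Hs(\R^n)$, moving
the derivative onto $\varphi$ then shows
\[
\varphi*(Q*\Pcal v)=(Q*\Pcal\varphi)*v=\varphi*v,\qquad
\varphi*\Pcal(Q*u)=(Q*\Pcal\varphi)*u=\varphi*u .
\]
Hence $Q*\Pcal v=v$ and $\Pcal(Q*u)=u$. Lemma~\ref{le:Q} gives
$\Pcal v\in\Hs(\R^n)$ with $\D\Pcal v=\nabla v$, and both maps are bounded by
Young's inequality.
\end{proof}

\end{document}
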